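\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}
\DeclareMathOperator{\tr}{tr}

\title{A Gisin theorem for the Svetlichny nonlocality of three qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
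\noindent A tripartite state is Svetlichny nonlocal if local measurements on a single copy give correlations that cannot be simulated classically, even when in each run two of the three parties may communicate freely. Such a state must be genuinely entangled. For pure states, the converse was recently shown to fail for four or more parties. For three parties it has remained open, even for qubits.

We prove that every genuinely entangled pure state of three qubits is Svetlichny nonlocal. We then extend this to all tripartite pure states in which two of the parties hold qubits. The proofs use finitely many generalised measurements. They rest on the fact that two separate parties, one of whom holds a qubit, can confine the states they prepare for the third party to any hyperplane through its reduced state.
\end{abstract}

\section{Introduction}

By Gisin's theorem, every entangled pure state of two systems violates a Bell inequality \cite{gisin}. Popescu and Rohrlich extended this to any number of systems by projecting all but two of them onto a product state \cite{pr,gg}. The resulting violation involves only two parties. Svetlichny \cite{svetlichny} asked for more: correlations among three parties that cannot be written as
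\begin{equation}\label{eq:svet}
 P(abc|xyz)=\sum_\lambda q_\lambda P_\lambda(a|x)P_\lambda(bc|yz)+\sum_\mu q_\mu P_\mu(b|y)P_\mu(ac|xz)+\sum_\nu q_\nu P_\nu(c|z)P_\nu(ab|xy).
\end{equation}
Here the weights are non-negative and sum to one, and the two-party distributions are arbitrary. In particular, they may be signalling. A state that gives rise to correlations not of this form is called \emph{Svetlichny nonlocal}.

A pure state is \emph{genuinely entangled} if it does not factorise across any bipartition. This is clearly necessary for Svetlichny nonlocality, and the analogue of Gisin's theorem would say that it is also sufficient. For three qubits, the evidence has been discouraging. Weakly entangled states $\cos\theta\ket{000}+\sin\theta\ket{111}$ satisfy Svetlichny's inequality \cite{ghose}. Bancal, Barrett, Gisin and Pironio \cite{bancal} searched over many further inequalities, and by linear programming with two settings per party, without finding any Svetlichny nonlocality in the state
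\begin{equation}\label{eq:bancal}
 \tfrac{\sqrt3}{2}\ket{000}+\tfrac{\sqrt3}{4}\ket{110}+\tfrac14\ket{111}.
\end{equation}

The known general theorems therefore concern a smaller class of models, in which the two-party distributions in \eqref{eq:svet} must be non-signalling \cite{yuoh,sma,lsz}. Li, Scholin and Zhang \cite{lsz} recently showed that this restriction cannot be dropped in general. For every $n\geq4$, some genuinely entangled pure state of $n$ parties has a Svetlichny model for all local measurements, and so do most pure states of many qubits. They leave open whether such a state exists for three parties.

We settle the question for three qubits.

\begin{theorem}[Informal statement of Theorem~\ref{thm:qubits}]
 Every genuinely entangled pure state of three qubits is Svetlichny nonlocal.
\end{theorem}

This includes the state \eqref{eq:bancal} and all generalised GHZ states. The argument also allows one of the systems to be arbitrary.

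\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]
 If two of three parties hold qubits, then a pure state is Svetlichny nonlocal if and only if it is genuinely entangled.
\end{theorem}

We do not resolve the case in which two or more of the reduced states have rank at least three. Our measurements are general POVMs, as in the question of \cite{lsz}, and their number depends on the state.

As in Hardy's argument \cite{hardy} and its multipartite versions \cite{yuoh,lsz}, we look for a single event that the three sums in \eqref{eq:svet} cannot jointly account for. The difficulty is that one cannot condition on the outcome of a party inside a signalling pair, since that outcome may depend on the partner's setting. We therefore treat the pair as one party that is restricted to product measurements, and study the states it prepares for the third. Our main technical result, Proposition~\ref{prop:minor}, concerns a qubit whose reduced state is not maximally mixed. It says that the terms of \eqref{eq:svet} in which this qubit is alone cannot account for an outcome that prepares the eigenvector with the smaller eigenvalue. An event with this property for all three qubits is a critical point, with non-zero value, of a cubic polynomial attached to the state. Most states have such a point. We classify the exceptions and treat them with a quantitative estimate.

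Section~\ref{s:prelim} contains definitions and some linear algebra, and Section~\ref{s:known} reviews earlier results. Section~\ref{s:steering} develops the bounds for a single bipartition. These are combined for three qubits in Section~\ref{s:qubits}, and for two qubits and a larger system in Section~\ref{s:qudit}.

\section{Preliminaries}\label{s:prelim}

Throughout, Alice, Bob and Charlie share a genuinely entangled unit vector $\ket\psi\in\CC^2\otimes\CC^2\otimes\CC^d$, with reduced states $\rho_A$, $\rho_{AB}$, and so on. A POVM on the support of $\rho_C$ extends to $\CC^d$ without changing any probabilities. We may therefore assume that $\rho_C$ is invertible, so that $d\in\{2,3,4\}$.

A party holding a qubit is \emph{balanced} if its reduced state is $I/2$, and \emph{unbalanced} otherwise. In the second case, the eigenvectors for the larger and the smaller eigenvalue are called \emph{major} and \emph{minor}. We write $\bs=(\sigma_1,\sigma_2,\sigma_3)$ for the Pauli matrices, so the qubit state with Bloch vector $s$ is $(I+s\cdot\bs)/2$. Results stated for Alice apply to any party holding a qubit.

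\subsection{Svetlichny models}

An \emph{experiment} consists of a finite non-empty set of POVMs for each party, each POVM having finitely many outcomes. An \emph{$A$-strategy} assigns an outcome to each of Alice's measurements, and a pair of outcomes to each pair of measurements of Bob and Charlie. The $B$-strategies and $C$-strategies are defined similarly.

\begin{definition}
 A \emph{model} for an experiment consists of non-negative weights $\mu_A,\mu_B,\mu_C$ on the three kinds of strategy such that, for every triple of measurements and every triple of outcomes, the total weight of the strategies returning those outcomes equals their quantum probability. The state is \emph{Svetlichny nonlocal} if some experiment has no model.
\end{definition}

This is equivalent to \eqref{eq:svet}, because every conditional distribution is a mixture of deterministic ones.

\subsection{Weights of events}

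An \emph{event} is a condition on the outcomes that a strategy returns for finitely many given measurements. It is \emph{simple} if it involves at most one measurement of each party. A simple event $E$ makes sense for all three kinds of strategy and has a quantum probability $P(E)$. Every model satisfies
\begin{equation}\label{eq:sum}
 \mu_A(E)+\mu_B(E)+\mu_C(E)=P(E).
\end{equation}

\begin{definition}
 Let $Q\in\{A,B,C\}$ and let $E$ be an event for $Q$-strategies. Then
 \[
  w_Q(E):=\inf_{\text{experiments}}\ \max_{\text{models}}\ \mu_Q(E),
 \]
 where the infimum is over experiments containing the measurements in $E$, and the maximum is $0$ if there is no model.
\end{definition}

\begin{lemma}\label{lem:weights}
 The following hold.
 \begin{enumerate}
  \item If $E$ is simple, then $w_Q(E)\leq P(E)$.
  \item If every $Q$-strategy satisfying $E$ satisfies one of $E_1,\ldots,E_k$, then $w_Q(E)\leq\sum_i w_Q(E_i)$.
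  \item If $E$ is simple and $w_A(E)+w_B(E)+w_C(E)<P(E)$, then $\ket\psi$ is Svetlichny nonlocal.
 \end{enumerate}
\end{lemma}
\begin{proof}
 The first part follows from \eqref{eq:sum}. For the others, take experiments that nearly attain the infima involved, and form their union. A model for the union restricts to a model for each of them. This gives the second part directly, and the third by \eqref{eq:sum}.
\end{proof}

\subsection{Linear algebra lemmas}

We use two standard facts.

\begin{lemma}[\cite{fillmore}]\label{lem:fillmore}
 Every complex square matrix of trace zero has zero diagonal in some orthonormal basis.
\end{lemma}

\begin{lemma}[\cite{hjw}]\label{lem:hjw}
 Suppose $\rho_{AB}=\sum_i\proj{v_i}$. Then Charlie has a POVM with effects $\proj{c_i}$ such that $\ip{c_i}{\psi}=\ket{v_i}$ for all $i$.
\end{lemma}

The next lemma is a special case of the characterisation of matrices of factor width two \cite{boman}. We include the short proof.

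\begin{lemma}\label{lem:width}
 Let $R=\left(\begin{smallmatrix}D_0&M\\M^\dagger&D_1\end{smallmatrix}\right)$ be positive semidefinite, with $2\times2$ blocks. Suppose $D_0$ and $D_1$ are diagonal, and $M_{00}M_{11}\overline{M_{01}M_{10}}$ is real and non-negative. Then $R$ is a sum of matrices $vv^\dagger$, where each $v$ has at most one non-zero coordinate in each block.
\end{lemma}
\begin{proof}
 Conjugating by a diagonal unitary, we can make any three entries of $M$ real and non-positive. By the hypothesis, we can do so for all four. Consider each irreducible component of $R$ separately. By the Perron--Frobenius theorem, its least eigenvalue $\lambda\geq0$ has an eigenvector $x$ with positive entries. Comparing entries shows that the component equals
 \[
  \lambda\sum_i e_ie_i^T+\sum_{i<j}\abs{R_{ij}}x_ix_j\Big(\frac{e_i}{x_i}-\frac{e_j}{x_j}\Big)\Big(\frac{e_i}{x_i}-\frac{e_j}{x_j}\Big)^T.
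 \]
 For $i<j$, the entry $R_{ij}$ is zero unless $i$ and $j$ lie in different blocks.
\end{proof}

\section{Known results about genuine nonlocality}\label{s:known}

Svetlichny's inequality is violated by the GHZ and $W$ states \cite{svetlichny,cereceda} and by all genuinely entangled maximal slice states \cite{ghose}. Its value has been studied for further families in both three-qubit entanglement classes \cite{ghose,ajoy}. These results cover only part of the state space.

When the groups are required to be non-signalling, Yu and Oh \cite{yuoh} obtained a Gisin theorem for three parties, and a single inequality suffices for three qubits \cite{sma}. The general statement is as follows.

\begin{theorem}[{\cite[Theorem~1]{lsz}}]
 Every genuinely entangled pure state in finite dimensions gives rise to correlations that are not a mixture of products of non-signalling correlations across bipartitions.
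\end{theorem}

The same paper shows that signalling changes the answer.

\begin{theorem}[{\cite[Theorem~2(i)]{lsz}}]
 For each $n\geq4$ there are an integer $q$ and a genuinely entangled pure state in $\CC^2\otimes(\CC^q)^{\otimes(n-1)}$ that has a Svetlichny model for every finite family of local POVMs.
\end{theorem}

In these examples, every product measurement of the other $n-1$ parties prepares a nearly uniform ensemble on the Bloch sphere of the qubit. Lemma~\ref{lem:planar} below shows that the opposite happens in our setting. We do not use either theorem in the proofs.

Three ideas from earlier work do enter our arguments. The first is that a local strategy cannot return outcomes whose conditional states are antidistinguishable \cite{cfs}; this link was developed by Renner, Lobo, Konderak, Augusiak and Ac\'in \cite{renner}. The second is the chaining of many nearby measurements \cite{bc,bkp}. The third is the use of zero diagonals to construct local measurements, as in \cite{walgate,zzj}. The major eigenvector also plays a role in the non-signalling setting, where \cite[Proposition~3]{lsz} bounds an event by its overlap with a leading Schmidt vector.

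\section{The steering perspective}\label{s:steering}

A \emph{product measurement} of Bob and Charlie is a pair of POVMs with rank-one effects. An outcome with effects $\proj b$ and $\proj c$ leaves Alice with the vector $\ket\chi=\ip{b,c}{\psi}$, and has probability $\ip\chi\chi$. If $\ket\chi\neq0$, we say that the outcome \emph{prepares} the corresponding pure state. A strategy of positive weight returns only outcomes of positive probability. The same terms apply to the other pairs of parties.

\subsection{Planar ensembles}

\begin{lemma}\label{lem:planar}
 Let $Q$ be any of the three parties, and let $O$ be a Hermitian operator on the system of $Q$. Then the other two parties have orthonormal bases such that every state $\ket\phi$ they prepare satisfies $\bra\phi O\ket\phi=\tr(\rho_QO)$.
\end{lemma}
\begin{proof}
 Let $O':=O-\tr(\rho_QO)I$ and $W:=\tr_Q(O'\proj\psi)$. Then $W$ is a traceless Hermitian operator on the other two systems. If an outcome $(b,c)$ leaves the vector $\ket\chi$, then $\bra{b,c}W\ket{b,c}=\bra\chi O'\ket\chi$. So we need a product basis in which $W$ has zero diagonal.

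 One of the two systems is a qubit. Lemma~\ref{lem:fillmore}, applied to the partial trace of $W$ over the other system, gives a basis $\ket{b_0},\ket{b_1}$ of this qubit for which both $W_j:=\bra{b_j}W\ket{b_j}$ are traceless. Applied to $W_0+iW_1$, the lemma gives a basis of the other system in which both Hermitian operators $W_0$ and $W_1$ have zero diagonal.
\end{proof}

If $Q$ holds a qubit, the lemma says that every plane through the Bloch vector of $\rho_Q$ contains the entire ensemble prepared by some product measurement.

\begin{lemma}\label{lem:orthogonal}
 For every unit vector $\ket f\in\CC^d$, some outcome of a product measurement of Alice and Bob prepares a state orthogonal to $\ket f$.
\end{lemma}
\begin{proof}
 The product vectors orthogonal to the non-zero vector $\ip f\psi\in\CC^2\otimes\CC^2$ span its three-dimensional orthogonal complement. Indeed, up to local invertible maps this vector is $\ket{00}$ or the singlet, and in both cases the claim is clear. The kernel of $\rho_{AB}$ has dimension at most two, so one of these product vectors lies outside it.
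\end{proof}

\subsection{Outcomes that prepare the minor eigenvector}

\begin{proposition}\label{prop:minor}
 Suppose Alice is unbalanced, and an outcome $o$ of a product measurement of Bob and Charlie prepares her minor eigenvector. Then $w_A(o)=0$.
\end{proposition}
\begin{proof}
 Choose coordinates so that $\rho_A$ has Bloch vector $re_3$ with $0<r<1$. Then $o$ prepares $-e_3$. For $0<\delta<1/2$, we construct an experiment in which every model has $\mu_A(o)=O(\delta\log^3(1/\delta))$. Implied constants depend only on $r$.

 \textbf{Step 1: the measurements of Bob and Charlie.} For each non-zero vector $n$, Lemma~\ref{lem:planar} gives a product measurement $\mathcal M(n)$ with at most eight outcomes, all of whose prepared Bloch vectors $s$ satisfy
 \begin{equation}\label{eq:plane}
  n\cdot(s-re_3)=0.
 \end{equation}
 Let $K:=16/r$ and $\eta:=r^2\delta^2/8$. Let $u_1,\ldots,u_N$ be $N:=\lceil4/\delta\rceil$ equally spaced unit vectors orthogonal to $e_3$, and let $u_k':=e_3\times u_k$. Put $h_j:=\delta^2(1+r/4)^j$, and let $J$ be the least index with $h_J\geq3K\delta$. Then $J=O(\log(1/\delta))$ and $h_J=O(\delta)$.

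 The experiment contains the measurement to which $o$ belongs, the measurements $\mathcal M(n)$ for $n$ in a finite $\eta$-net of the unit sphere, and
 \[
  \mathcal M^\pm_{k,j}:=\mathcal M(u_k\pm2\delta u_k'-h_je_3)\qquad(1\leq k\leq N,\ 0\leq j\leq J).
 \]
 Let $\Omega$ be the finite set of Bloch vectors prepared by these product measurements. When $k$ is fixed, we write $s=(s_1,s_2,s_3)$ in the frame $(u_k,u_k',e_3)$. By \eqref{eq:plane}, every vector prepared by $\mathcal M^\pm_{k,j}$ satisfies
 \begin{equation}\label{eq:s1}
  s_1=\mp2\delta s_2+h_j(s_3-r)=O(\delta).
 \end{equation}

 \textbf{Step 2: Alice's measurements.} A convex combination $v=\sum_{i=1}^mt_is^{(i)}$ of elements of $\Omega$ defines a POVM with effects
 \begin{equation}\label{eq:povm}
  M_i:=\frac{t_i(I-s^{(i)}\cdot\bs)}{1+\abs v}\quad(1\leq i\leq m),\qquad M_0:=\frac{\abs vI+v\cdot\bs}{1+\abs v}.
 \end{equation}
 Outcome $i\geq1$ has probability zero on the state $s^{(i)}$. We give Alice two families of such POVMs.
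 \begin{itemize}
  \item For each subset of $\Omega$ whose convex hull contains $0$, she has one POVM \eqref{eq:povm} with $v=0$.
  \item For each $k$, consider all sets of at most three vectors prepared by the measurements $\mathcal M^\pm_{k,j}$, with any signs and indices $j$. Whenever such a set has a convex combination $v$ with
  \begin{equation}\label{eq:good}
   \abs{v_2}\leq3\delta\quad\text{and}\quad v_3\geq r/8,
  \end{equation}
  she has the POVM \eqref{eq:povm} for one such combination.
 \end{itemize}
 The second family has $O(\delta^{-1}\log^3(1/\delta))$ members. For each of them, \eqref{eq:s1} and \eqref{eq:good} show that $v$ makes an angle $O(\delta)$ with $e_3$. Moreover, $M_0$ is at most the projector onto the state with Bloch vector $v/\abs v$. Hence the simple event that Alice returns $0$ and the others return $o$ has probability $O(\delta^2)$.

 It therefore suffices to show that every $A$-strategy of positive weight that returns $o$ also returns $0$ for some POVM in the second family. Fix such a strategy. Let $S\subseteq\Omega$ be the set of vectors prepared by the outcomes it returns for the product measurements of Step~1. If all the $s^{(i)}$ in \eqref{eq:povm} belong to $S$, then the strategy returns $0$ for that POVM. Otherwise it would produce a simple event of probability zero.

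 \textbf{Step 3: $S$ lies in a hemisphere with an almost horizontal pole.} In the first family we have $M_0=0$, so outcome $0$ is impossible. Hence the convex hull of $S$ does not contain $0$, and there is a unit vector $\lambda$ with $\lambda\cdot s>0$ for all $s\in S$. As $-e_3\in S$, we have $\lambda_3<0$. Choose $n$ in the net with $\abs{n-\lambda}\leq\eta$, and let $s\in S$ come from $\mathcal M(n)$. By \eqref{eq:plane},
 \[
  0<\lambda\cdot s=r\lambda_3+(\lambda-n)\cdot(s-re_3)\leq r\lambda_3+2\eta.
 \]
 Thus $\abs{\lambda_3}<r\delta^2/4$. Choose $k$ so that the horizontal part of $\lambda$ makes an angle at most $\pi\delta/4$ with $u_k$. Then $\lambda\cdot u_k\geq1/2$, and after a positive rescaling,
 \[
  \lambda=u_k+pu_k'+qe_3\quad\text{with}\quad\abs p\leq\tan(\pi\delta/4)\leq\delta,\quad\abs q\leq r\delta^2/2.
 \]

 \textbf{Step 4: $S$ meets a family of half-planes.} Let $\Gamma\subseteq S$ consist of the vectors coming from the measurements $\mathcal M^\pm_{k,j}$ for this $k$. If $s$ comes from $\mathcal M^\pm_{k,j}$, then substituting \eqref{eq:s1} into $\lambda\cdot s>0$ gives
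 \[
  \pm(2\delta\mp p)s_2<h_j(s_3-r)+\abs q\leq h_j(s_3-r/2).
 \]
 That is, $\pm s_2<\kappa_j(s_3-r/2)$, where $\kappa_j:=h_j/(2\delta\mp p)$. For either sign, the $\kappa_j$ form a geometric progression with ratio $1+r/4$, and $\kappa_0\leq\delta$ and $\kappa_J\geq K$. So each $\kappa\in[\delta,K]$ satisfies $\kappa\leq\kappa_j\leq(1+r/4)\kappa$ for some $j$. Since $s_3-r/2\leq1$, it follows that
 \begin{equation}\label{eq:halfplanes}
  \text{for each sign and each }\kappa\in[\delta,K],\text{ some }s\in\Gamma\text{ satisfies }\pm s_2<\kappa(s_3-r/4).
 \end{equation}

 \textbf{Step 5: a convex combination of $\Gamma$ satisfies \eqref{eq:good}.} Suppose not. In the $(s_2,s_3)$-plane, we can then strictly separate the convex hull of $\Gamma$ from the half-strip \eqref{eq:good}. This gives $\alpha\in\{0,1,-1\}$ and $\beta\geq0$, not both zero, such that
 \begin{equation}\label{eq:separate}
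  \alpha s_2>3\delta\abs\alpha+\beta(s_3-r/8)\quad\text{for all }s\in\Gamma.
 \end{equation}
 There are three possibilities.
 \begin{itemize}
  \item Suppose $\alpha=0$ or $\beta>K$. By \eqref{eq:halfplanes} with $\kappa=K$, some $s\in\Gamma$ has $K(s_3-r/4)>-1$. Then $K(s_3-r/8)>1$, which contradicts \eqref{eq:separate}.
  \item Suppose $\alpha\neq0$ and $\delta\leq\beta\leq K$. Then \eqref{eq:halfplanes}, with sign $\alpha$ and $\kappa=\beta$, contradicts \eqref{eq:separate}.
  \item Suppose $\alpha\neq0$ and $\beta<\delta$. By \eqref{eq:halfplanes} with $\kappa=\delta$, some $s\in\Gamma$ has $\alpha s_2<\delta$. But the right-hand side of \eqref{eq:separate} is at least $\delta$.
 \end{itemize}
 Thus the required combination exists. By Carath\'eodory's theorem in the plane, at most three elements of $\Gamma$ are needed. The second family contains a POVM built from these elements, and the strategy returns $0$ for it.

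 Summing over the second family gives $\mu_A(o)=O(\delta\log^3(1/\delta))$, which tends to $0$ with $\delta$.
\end{proof}

\begin{ex}
 Let $\ket\psi=\cos\theta\ket{000}+\sin\theta\ket{111}$ with $0<\theta<\pi/4$, and let $E$ be the outcome $111$ in the computational basis. Any two of the three outcomes prepare the minor eigenvector of the remaining party. So all three weights of $E$ vanish, while $P(E)=\sin^2\theta>0$. By Lemma~\ref{lem:weights}, the state is Svetlichny nonlocal.
\end{ex}

\subsection{Two-point measurements}

Let $\{\ket0,\ket1\}$ be an orthonormal basis for Alice. A product measurement of Bob and Charlie is a \emph{two-point measurement} for this basis if every state it prepares is $\ket0$ or $\ket1$. If one exists, then $\rho_A$ is diagonal in this basis.

\begin{lemma}\label{lem:tilt}
 Suppose there is a two-point measurement for $\{\ket0,\ket1\}$, and let $p:=\bra0\rho_A\ket0$. Let $o$ be an outcome of any product measurement of Bob and Charlie, leaving the vector $\ket\chi=\chi_0\ket0+\chi_1\ket1$. Let $Z$ be the event that Alice returns $0$ in the basis $\{\ket0,\ket1\}$. Then
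 \begin{equation}\label{eq:tilt}
  w_A(Z\text{ and }o)\leq\frac{p\abs{\chi_0}^2}{p+\abs{\chi_1}^2}.
 \end{equation}
 If $p>1/2$, then the same bound holds for $w_A(o)$.
\end{lemma}
\begin{proof}
 For $j\in\{0,1\}$, let $T_j$ be the event that the outcome of the two-point measurement prepares $\ket j$. Outcomes of probability zero have weight zero and can be ignored. Let $\{\ket u,\ket{u^\perp}\}$ be another basis for Alice. An $A$-strategy satisfying $Z$ and $o$ satisfies one of three simple events:
 \begin{itemize}
  \item $Z$ and $T_1$, which has probability $0$;
  \item $u$ and $o$, which has probability $\abs{\ip u\chi}^2$;
  \item $u^\perp$ and $T_0$, which has probability $p\abs{\ip{u^\perp}0}^2=p\abs{\ip u1}^2$.
 \end{itemize}
 Optimising over $u$, we find that $w_A(Z\text{ and }o)$ is at most the smaller eigenvalue of $\proj\chi+p\proj1$. This matrix has determinant $p\abs{\chi_0}^2$, and its larger eigenvalue is at least the diagonal entry $p+\abs{\chi_1}^2$. This proves \eqref{eq:tilt}.

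 If $p>1/2$, then $w_A(T_1)=0$ by Proposition~\ref{prop:minor}. The event that $T_0$ holds and $Z$ fails has probability zero. So $w_A(\text{not }Z)=0$, and the last claim follows.
\end{proof}

Two-point measurements can be found from the reduced state of the two qubits.

\begin{lemma}\label{lem:criterion}
 Fix orthonormal bases for Alice and Bob, and let $M_{aa'}:=\bra{a,0}\rho_{AB}\ket{a',1}$. Suppose $\bra{0,b}\rho_{AB}\ket{1,b}=0$ for $b\in\{0,1\}$, and $M_{00}M_{11}\overline{M_{01}M_{10}}$ is real and non-negative. Then there is a two-point measurement for Alice's basis.
\end{lemma}
\begin{proof}
 Divide $\rho_{AB}$ into blocks according to Bob's index. By Lemma~\ref{lem:width}, it is a sum of operators $\proj v$ with $\ket v=x\ket{a,0}+y\ket{a',1}$ for some $a,a'\in\{0,1\}$. Let Charlie use the corresponding POVM from Lemma~\ref{lem:hjw}, and let Bob measure in his basis.
\end{proof}

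\subsection{Balanced parties}

Proposition~\ref{prop:minor} says nothing about a balanced party. The next two lemmas take its place.

\begin{lemma}\label{lem:one-balanced}
 If Alice is balanced, then there is a two-point measurement for some basis of her qubit.
\end{lemma}
\begin{proof}
 Choose bases so that $\ket{00}$ maximises the expectation of $\rho_{AB}$ among product states. Varying either factor shows that $\bra{00}\rho_{AB}\ket{10}=\bra{00}\rho_{AB}\ket{01}=0$. Since $\bra0\rho_A\ket1=0$, we also have $\bra{01}\rho_{AB}\ket{11}=0$. Thus Lemma~\ref{lem:criterion} applies, with $M_{00}=0$.
\end{proof}

\begin{lemma}\label{lem:two-balanced}
 If Alice and Bob are both balanced, then $w_A(E)=w_B(E)=0$ for every event $E$.
\end{lemma}
\begin{proof}
 By symmetry it suffices to consider $w_A$. Local unitaries act on the correlation matrix of $\rho_{AB}$ by rotations on both sides. By the singular value decomposition, we may therefore assume
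 \[
  \rho_{AB}=\tfrac14\Big(I+\sum_{i=1}^3t_i\,\sigma_i\otimes\sigma_i\Big),\qquad\abs{t_2}\geq\max(\abs{t_1},\abs{t_3}).
 \]
 Let $T:=\operatorname{diag}(t_1,t_2,t_3)$. Let $n,n'$ be any orthonormal pair in the $(e_1,e_3)$-plane, oriented like $(e_3,e_1)$. Choose another such pair $m,m'$ with $n'\cdot Tm=0$. Rotate both Bloch spheres about $e_2$, so that $(n,n')$ and $(m,m')$ become $(e_3,e_1)$. Then
 \[
  4\rho_{AB}=I+g_0\,\sigma_3\otimes\sigma_3+g_1\,\sigma_3\otimes\sigma_1+g_2\,\sigma_1\otimes\sigma_1+t_2\,\sigma_2\otimes\sigma_2
 \]
 with real coefficients, and $\abs{g_2}=\abs{n'\cdot Tm'}\leq\abs{t_2}$. The first hypothesis of Lemma~\ref{lem:criterion} holds, and
 \[
  4M=\begin{pmatrix}g_1&g_2-t_2\\g_2+t_2&-g_1\end{pmatrix}.
 \]
 The product of these four entries is $g_1^2(t_2^2-g_2^2)\geq0$. Hence, for every $n$ on a great circle, some product measurement prepares only the Bloch vectors $\pm n$.

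 We finish with the usual chained argument \cite{bc,bkp}. Let $n_j$ be the point at angle $\pi j/L$ on this circle, for $0\leq j\leq L$. Use these two-point measurements and Alice's observables $n_j\cdot\bs$, with the same measurements for $n_L=-n_0$ as for $n_0$. For an $A$-strategy of positive weight, let $\epsilon_jn_j$ be the vector prepared by its outcome for the $j$-th two-point measurement. The strategy must then return $\epsilon_j$ for $n_j\cdot\bs$. Since $\epsilon_L=-\epsilon_0$, there is some $j<L$ for which Alice's result for $n_{j+1}\cdot\bs$ differs from $\epsilon_j$. For each $j$, this is a simple event of probability $\sin^2(\pi/(2L))$. The total weight of all $A$-strategies is therefore at most $L\sin^2(\pi/(2L))$, which tends to $0$.
\end{proof}

\section{Three qubits}\label{s:qubits}

In this section $d=2$, so we may permute the parties freely. We first treat a family of states for which the three weights need not vanish simultaneously. We then show that every other state can be handled by Proposition~\ref{prop:minor} and one application of Lemma~\ref{lem:tilt}.

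\subsection{Parity states}

We call $\ket\psi$ a \emph{parity state} if, in some local orthonormal bases,
\begin{equation}\label{eq:parity}
 \ket\psi=\alpha\ket{100}+\beta\ket{010}+\gamma\ket{001}+\zeta\ket{111}.
\end{equation}
The generalised $W$ states are those with $\zeta=0$.

\begin{lemma}\label{lem:balanced-parity}
 If one of the three parties is balanced, then $\ket\psi$ is a parity state.
\end{lemma}
\begin{proof}
 Suppose Alice is balanced, and let $\mathcal S$ be the two-dimensional support of $\rho_{BC}$. For every orthonormal basis $\ket{s_0},\ket{s_1}$ of $\mathcal S$, Alice has an orthonormal basis in which $\ket\psi=(\ket0\ket{s_0}+\ket1\ket{s_1})/\sqrt2$. So it suffices to find bases for Bob and Charlie in which $\mathcal S$ is spanned by one vector of odd parity and one of even parity.

 The determinant is a quadratic form on $\mathcal S$, so $\mathcal S$ contains a product vector. Choose bases in which this is $\ket{00}$, and let $\ket s\in\mathcal S$ be a unit vector orthogonal to it. If $\ip{11}{s}=0$, we are done.

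 Otherwise, adding a suitable multiple of $\ket{00}$ to $\ket s$ gives a second product vector. Up to scaling it is $\ket b\ket c$, where $\ket b$ and $\ket c$ are unit vectors not parallel to $\ket0$, and $\ip0b$ and $\ip0c$ are real. There are Hermitian unitaries $R_B$ and $R_C$, each with eigenvalues $1$ and $-1$, such that $R_B$ exchanges $\ket0$ with $\ket b$, and $R_C$ exchanges $\ket0$ with $\ket c$. The vectors $\ket{00}\pm\ket b\ket c$ span $\mathcal S$ and are eigenvectors of $R_B\otimes R_C$ with eigenvalues $\pm1$. The eigenbases of $R_B$ and $R_C$ are therefore as required.
\end{proof}

\begin{proposition}\label{prop:parity}
 Every genuinely entangled parity state is Svetlichny nonlocal.
\end{proposition}
\begin{proof}
 Flipping pairs of bits permutes the four strings in \eqref{eq:parity} transitively. After such a flip, a permutation of the parties, and a choice of phases, we may assume $\alpha\geq\beta\geq\gamma\geq\zeta\geq0$. Genuine entanglement implies $\gamma>0$. The reduced states are
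 \[
  \rho_A=\operatorname{diag}(\beta^2+\gamma^2,\alpha^2+\zeta^2),\quad
  \rho_B=\operatorname{diag}(\alpha^2+\gamma^2,\beta^2+\zeta^2),\quad
  \rho_C=\operatorname{diag}(\alpha^2+\beta^2,\gamma^2+\zeta^2).
 \]

 Suppose first that Bob is balanced. Then $\alpha=\beta$ and $\gamma=\zeta$, so Alice is balanced too, and $w_A=w_B=0$ by Lemma~\ref{lem:two-balanced}. If Charlie is balanced, the same lemma gives $w_C=0$. Otherwise, Lemma~\ref{lem:orthogonal} and Proposition~\ref{prop:minor} give an outcome $o$ with $P(o)>0=w_C(o)$. In both cases we are done by Lemma~\ref{lem:weights}.

 From now on, Bob is unbalanced. Then both he and Charlie have major eigenvector $\ket0$. For each party, the computational bases of the other two form a two-point measurement.

 Let each party $Q$ measure in a basis containing a vector proportional to $\ket0+\theta_Q\ket1$, and let $E$ be the event that all three obtain these outcomes. We take the $\theta_Q$ to be real multiples of a small parameter $\epsilon$. Put
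 \[
  U:=\alpha\theta_A,\quad V:=\beta\theta_B,\quad W:=\gamma\theta_C,\qquad
  (\nu_A,\nu_B,\nu_C):=\frac{(\alpha^2,\beta^2,\gamma^2)}{\alpha^2+\beta^2+\gamma^2}.
 \]
 Then $P(E)=(U+V+W)^2+O(\epsilon^4)$. The outcomes of Alice and Charlie leave Bob with $\chi_0=U+W+O(\epsilon^3)$ and $\chi_1=\beta+O(\epsilon^2)$, and similarly for the other parties. Lemma~\ref{lem:tilt} gives
 \begin{align}
  w_B(E)&\leq(1-\nu_B)(U+W)^2+O(\epsilon^4),\notag\\
  w_C(E)&\leq(1-\nu_C)(U+V)^2+O(\epsilon^4),\notag\\
  w_A(E)&\leq(1-\nu_A)(V+W)^2+O(\epsilon^4).\label{eq:wA}
 \end{align}
 The bound \eqref{eq:wA} is valid if $\theta_A=0$, or if Alice is unbalanced with major eigenvector $\ket0$.

 \textbf{Case 1}: Suppose $\alpha>\gamma$. Take $U=0$, $V=(1-\nu_B)\epsilon$ and $W=(1-\nu_C)\epsilon$, so that $V+W=(1+\nu_A)\epsilon$. Using $(1-\nu_B)(1-\nu_C)=\nu_A+\nu_B\nu_C$, we obtain
 \begin{align*}
  P(E)-\sum_Qw_Q(E)&\geq\big(\nu_A(1+\nu_A)^2-(\nu_A+\nu_B\nu_C)(1+\nu_A)\big)\epsilon^2-O(\epsilon^4)\\
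  &=(1+\nu_A)(\nu_A^2-\nu_B\nu_C)\epsilon^2-O(\epsilon^4).
 \end{align*}
 This is positive for small $\epsilon>0$, as $\nu_A\geq\nu_B$ and $\nu_A>\nu_C$.

 \textbf{Case 2}: Suppose $\alpha=\beta=\gamma$. Then $\rho_A=\rho_B$, so \eqref{eq:wA} holds for any $\theta_A$. Take $U=V=W=\epsilon$. Up to $O(\epsilon^4)$, we have $P(E)=9\epsilon^2$, while the three weights sum to at most $3\cdot\frac23\cdot4\epsilon^2=8\epsilon^2$.

 In both cases, Lemma~\ref{lem:weights} completes the proof.
\end{proof}

\subsection{Proof of the three-qubit theorem}

\begin{theorem}\label{thm:qubits}
 Every genuinely entangled pure state in $\CC^2\otimes\CC^2\otimes\CC^2$ is Svetlichny nonlocal.
\end{theorem}
\begin{proof}
 By Lemma~\ref{lem:balanced-parity} and Proposition~\ref{prop:parity}, we may assume that all three parties are unbalanced. For each party, let $\ket0$ be the major and $\ket1$ the minor eigenvector. Define
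 \[
  F(x,y,z):=(x\bra0+\bra1)\otimes(y\bra0+\bra1)\otimes(z\bra0+\bra1)\,\ket\psi .
 \]
 Normalise these three bras and complete each to a basis. Each point $(x,y,z)\in\CC^3$ then defines a simple event $E$, with
 \[
  P(E)=\frac{\abs F^2}{(1+\abs x^2)N},\qquad N:=(1+\abs y^2)(1+\abs z^2).
 \]
 The outcomes of Bob and Charlie leave Alice with the vector
 \begin{equation}\label{eq:steered}
  N^{-1/2}\big(\partial_xF\,\ket0+(F-x\,\partial_xF)\ket1\big).
 \end{equation}
 By Proposition~\ref{prop:minor}, if $F\neq0$ and $\partial_xF=0$ at the given point, then $w_A(E)=0$. The same holds for the other parties. So $\ket\psi$ is Svetlichny nonlocal whenever $F$ has a critical point with non-zero value.

 Let $t:=\ip{000}{\psi}$ be the coefficient of $xyz$ in $F$. Below, $\tx,\ty,\tz$ denote $x,y,z$ translated by suitable constants.

 \textbf{Case 1}: Suppose $t\neq0$. A translation removes the quadratic terms, leaving
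 \[
  F=t\,(\tx\ty\tz+\ell_1\tx+\ell_2\ty+\ell_3\tz+\ell_0).
 \]
 The critical points are the solutions of $\ty\tz=-\ell_1$, $\tx\tz=-\ell_2$ and $\tx\ty=-\ell_3$. Up to permuting the parties, there are three subcases.

 \textbf{Subcase a}: Suppose $\ell_1\ell_2\ell_3\neq0$. For each of the two roots $m$ of $m^2=-\ell_1\ell_2\ell_3$, the point $(\tx,\ty,\tz)=(-m/\ell_1,-m/\ell_2,-m/\ell_3)$ is critical, with value $t(\ell_0-2m)$. At least one of these two values is non-zero.

 \textbf{Subcase b}: Suppose $\ell_2=\ell_3=0$. Then $F=t\big(\tx(\ty\tz+\ell_1)+\ell_0\big)$, and $\ell_0\neq0$ because $\ket\psi$ does not factorise. Any point with $\tx=0$ and $\ty\tz=-\ell_1$ is critical, with value $t\ell_0$.

 \textbf{Subcase c}: Suppose $\ell_1=0$ and $\ell_2\ell_3\neq0$. Write $\ket\psi=\ket0\ket{\psi_0}+\ket1\ket{\psi_1}$. The two vectors $\ket{\psi_0}$ and $\ket{\psi_1}$ are orthogonal, since $\rho_A$ is diagonal. The first corresponds to the polynomial $\partial_xF=t\ty\tz$, so it is a multiple of a product state $\ket b\ket c$. Complete $\ket b$ and $\ket c$ to orthonormal bases. The outcome $(b,c)$ prepares $\ket0$, and every other outcome of positive probability prepares $\ket1$. So these bases form a two-point measurement.

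 If $\ell_0=0$, then $\ket{\psi_1}$ corresponds to a linear combination of $\ty\tz$, $\ty$ and $\tz$. It therefore lies in $\ket b\otimes\CC^2+\CC^2\otimes\ket c$. Being orthogonal to $\ket b\ket c$, it is a combination of $\ket b\ket{c^\perp}$ and $\ket{b^\perp}\ket c$. Hence $\ket\psi$ is a parity state, and Proposition~\ref{prop:parity} applies.

 If $\ell_0\neq0$, take $\ty=-\ell_3/\tx$ and $\tz=-\ell_2/\tx$, with $\abs\tx$ large. At this point,
 \[
  \partial_yF=\partial_zF=0,\qquad F=t\Big(\ell_0-\frac{\ell_2\ell_3}{\tx}\Big)\neq0,\qquad\partial_xF=\frac{t\ell_2\ell_3}{\tx^2}.
 \]
 Thus $w_B(E)=w_C(E)=0$. By Lemma~\ref{lem:tilt} and \eqref{eq:steered},
 \[
  Nw_A(E)\leq\abs{\partial_xF}^2=O(\abs\tx^{-4}),
 \]
 whereas $NP(E)\sim\abs{t\ell_0}^2\abs\tx^{-2}$. So $w_A(E)<P(E)$ for large $\abs\tx$, and Lemma~\ref{lem:weights} applies.

 \textbf{Case 2}: Suppose $t=0$. Let $k_1:=\ip{100}\psi$, $k_2:=\ip{010}\psi$ and $k_3:=\ip{001}\psi$. If $k_1=0$, then Bob and Charlie never both obtain $0$ in the computational basis. This is impossible, as each obtains $0$ with probability greater than $1/2$. By symmetry, $k_1k_2k_3\neq0$.

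 The quadratic part of $F$ has Hessian determinant $2k_1k_2k_3\neq0$, so a translation gives
 \[
  F=k_1\ty\tz+k_2\tx\tz+k_3\tx\ty+k_0.
 \]
 If $k_0\neq0$, the origin is a critical point with non-zero value. So suppose $k_0=0$, and let $\ket a,\ket b,\ket c$ be the vectors corresponding to $\tx,\ty,\tz$. None of them is parallel to $\ket1$, and
 \[
  \ket\psi=k_1\ket1\ket b\ket c+k_2\ket a\ket1\ket c+k_3\ket a\ket b\ket1.
 \]
 Pass to orthonormal bases whose first vectors are parallel to $\ket a$, $\ket b$ and $\ket c$. With suitable phases, the state becomes
 \[
  \xi_0\ket{000}+\xi_1\ket{100}+\xi_2\ket{010}+\xi_3\ket{001},\qquad\xi_0\geq0,\quad\xi_1,\xi_2,\xi_3>0.
 \]
 If $\xi_0>0$, then all three single-qubit reduced states have strictly positive entries in these bases. By the Perron--Frobenius theorem, so do their major eigenvectors, up to phase. The product of these eigenvectors then has non-zero overlap with $\ket\psi$, contradicting $t=0$. Hence $\xi_0=0$, so $\ket\psi$ is a parity state and Proposition~\ref{prop:parity} applies.
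\end{proof}

\section{Two qubits and a larger system}\label{s:qudit}

It remains to consider $d\geq3$. Here Charlie satisfies a stronger form of Proposition~\ref{prop:minor}, which is stable under small changes of the prepared state.

\subsection{An open set of excluded outcomes}

A finite set $S$ of pure states is \emph{antidistinguishable} if there is a POVM $(M_\phi)_{\phi\in S}$ with $M_\phi\ket\phi=0$ for all $\phi\in S$ \cite{cfs}.

\begin{lemma}\label{lem:dual}
 Suppose a finite non-empty set $S$ of pure states in $\CC^d$ is not antidistinguishable. Then there is a Hermitian operator $G$ such that $\bra\phi G\ket\phi>0$ for all $\phi\in S$, and whose eigenvalues are $g_0,-g_1,\ldots,-g_{d-1}$ with $0<g_0\leq g_1\leq\ldots\leq g_{d-1}=1$.
\end{lemma}
\begin{proof}
 The sums $\sum_{\phi\in S}M_\phi$ with $M_\phi\geq0$ and $M_\phi\ket\phi=0$ form a closed convex cone that does not contain $I$. By separation, there is a Hermitian $H$ with $\tr H>0$ that is negative semidefinite on $\phi^\perp$ for every $\phi\in S$. After subtracting a small multiple of $I$, we may assume it is negative definite on each $\phi^\perp$. Then $H$ has $d-1$ negative eigenvalues and one positive eigenvalue, and the positive one is the largest in modulus.

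 For $\phi\in S$, the vector $\ket x:=H^{-1}\ket\phi$ is orthogonal to $\phi^\perp$ with respect to the form $H$. It does not lie in $\phi^\perp$, where this form is definite. As $H$ has a positive eigenvalue, it follows that $\bra\phi H^{-1}\ket\phi=\bra xH\ket x>0$. Take $G:=H^{-1}/\|H^{-1}\|$.
\end{proof}

\begin{proposition}\label{prop:open}
 Suppose $d\geq3$. Let $\ket f$ be an eigenvector for the largest eigenvalue of $\rho_C$, and let $\ket{\phi_0}$ be a unit vector orthogonal to $\ket f$. Then $\phi_0$ has a neighbourhood such that $w_C(o)=0$ for every outcome $o$ of a product measurement of Alice and Bob that prepares a state in this neighbourhood.
\end{proposition}
\begin{proof}
 For $s\geq0$, the vector $\ket f$ is an eigenvector of $\rho':=\rho_C+s\proj{\phi_0}$, with unchanged eigenvalue. By continuity, we can choose $s$ so that the eigenvalues of $\rho'$ satisfy $q_1=q_2\geq\ldots\geq q_d>0$. Fix $0<\eta<q_d/(2+s)$, and suppose $o$ prepares a state whose projector is within $\eta$ of $\proj{\phi_0}$ in trace norm.

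 Consider the following experiment. Alice and Bob have the measurement containing $o$, and the measurements from Lemma~\ref{lem:planar} for all $O$ in a finite $\eta$-net, in operator norm, of the Hermitian operators of norm one. Charlie has an antidistinguishing POVM for every antidistinguishable set of states prepared by these measurements.

 Suppose a $C$-strategy of positive weight returns $o$. Let $S$ be the set of states prepared by its outcomes for these product measurements. Then $S$ is not antidistinguishable, since otherwise any outcome of the corresponding POVM would complete an event of probability zero. Let $G$ be as in Lemma~\ref{lem:dual}, and let $O$ be an element of the net within $\eta$ of $G$. Some $\phi\in S$ has $\bra\phi O\ket\phi=\tr(\rho_CO)$, so $\tr(\rho_CG)>-2\eta$. The state prepared by $o$ also lies in $S$, so $\bra{\phi_0}G\ket{\phi_0}>-\eta$. Therefore
 \[
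  \tr(\rho'G)>-(2+s)\eta>-q_d.
 \]
 On the other hand, $\tr(\rho'G)$ is at most the inner product of the two decreasingly ordered spectra. Since $q_1=q_2$, $g_0\leq g_1$ and $d\geq3$,
 \[
  \tr(\rho'G)\leq q_1g_0-q_2g_1-\ldots-q_dg_{d-1}\leq-q_d.
 \]
 This contradiction shows that $\mu_C(o)=0$ in every model.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
 For every $d$, a pure state in $\CC^2\otimes\CC^2\otimes\CC^d$ is Svetlichny nonlocal if and only if it is genuinely entangled.
\end{theorem}
\begin{proof}
 A state that factorises across a bipartition gives correlations of the form \eqref{eq:svet}, with a single term. Conversely, let $\ket\psi$ be genuinely entangled. By Theorem~\ref{thm:qubits}, we may assume that $\rho_C$ is invertible and $d\in\{3,4\}$. Let $\ket f$ be as in Proposition~\ref{prop:open}. Call an outcome of Alice and Bob \emph{excluded} if it prepares a state in one of the neighbourhoods given by that proposition. The excluded outcomes form an open set, which is non-empty by Lemma~\ref{lem:orthogonal}. We distinguish cases according to which parties are balanced.

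 \textbf{Case 1}: Suppose Alice and Bob are both balanced. By Lemma~\ref{lem:two-balanced} and Proposition~\ref{prop:open}, an excluded outcome has all three weights equal to zero. It has positive probability, so Lemma~\ref{lem:weights} applies.

 \textbf{Case 2}: Suppose neither is balanced. Use their eigenbases, with $\ket0$ major, and for $\ket c\in\CC^d$ let
 \[
  F_c(x,y):=(x\bra0+\bra1)\otimes(y\bra0+\bra1)\otimes\bra c\,\ket\psi .
 \]
 These polynomials form a $d$-dimensional subspace $\mathcal P$ of the span of $1,x,y,xy$. The points $(x_0,y_0)$ that describe excluded outcomes form a non-empty open set $\mathcal O\subseteq\CC^2$. We claim that some $F_c$ has a critical point in $\mathcal O$ with non-zero value.

 If $1\in\mathcal P$, take $F_c=1$. Otherwise $d=3$, and $\mathcal P$ is the kernel of a linear functional $\ell$ with $\ell(1)=1$. The number
 \[
  \kappa:=\ell\big((x-x_0)(y-y_0)\big)
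 \]
 is a polynomial in $(x_0,y_0)$ with leading term $x_0y_0$, so it is non-zero at some point of $\mathcal O$. Then $F_c=(x-x_0)(y-y_0)-\kappa$ lies in $\mathcal P$ and proves the claim.

 Let $E$ be the event given by this critical point and a basis for Charlie containing $\ket c$, normalised. Then $P(E)>0$ and $w_C(E)=0$. As in \eqref{eq:steered}, the outcomes of Bob and Charlie prepare Alice's minor eigenvector, and those of Alice and Charlie prepare Bob's. So $w_A(E)=w_B(E)=0$ by Proposition~\ref{prop:minor}, and Lemma~\ref{lem:weights} applies.

 \textbf{Case 3}: Suppose exactly one of them is balanced, say Alice. For Alice, use the basis from Lemma~\ref{lem:one-balanced}. For Bob, use his eigenbasis, with $\ket0$ major. The four vectors $\ket{\phi_{ij}}:=\ip{i,j}{\psi}$ span $\CC^d$. Since $d\geq3$, we may assume, after exchanging Alice's labels if necessary, that $\ket{\phi_{00}}$ and $\ket{\phi_{01}}$ are linearly independent. Moreover, $\ket{\phi_{1j}}$ lies outside their span for some $j$. Choose a unit vector $\ket c$ with
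 \[
  \ip c{\phi_{00}}=0,\qquad\ip c{\phi_{01}}\neq0,\qquad\ip c{\phi_{1j}}\neq0.
 \]
 The outcome $(0,c)$ of Alice and Charlie then prepares Bob's minor eigenvector.

 By linear independence, every outcome $(0,b)$ of Alice and Bob has positive probability, and one of them prepares a state orthogonal to $\ket f$. So $(0,b)$ is excluded for all $\ket b$ in a non-empty open set of unit vectors. Each of the amplitudes $\chi_0:=\ip{0,b,c}\psi$ and $\chi_1:=\ip{1,b,c}\psi$ vanishes for only one direction of $\ket b$. Choose $\ket b$ in the open set with $\chi_0\chi_1\neq0$, and let $E$ be the event $(0,b,c)$.

 Then $w_B(E)=w_C(E)=0$ by Propositions~\ref{prop:minor} and~\ref{prop:open}. Lemma~\ref{lem:tilt} with $p=1/2$ gives
 \[
  w_A(E)\leq\frac{\abs{\chi_0}^2}{1+2\abs{\chi_1}^2}<\abs{\chi_0}^2=P(E).
 \]
 By Lemma~\ref{lem:weights}, $\ket\psi$ is Svetlichny nonlocal.
\end{proof}

\begin{rem}
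 By Theorem~\ref{thm:main}, if some genuinely entangled tripartite pure state has a Svetlichny model for all measurements, then at least two of its reduced states have rank three or more. Our proof does not reach such states. In particular, Lemma~\ref{lem:planar} relies on one member of the measuring pair holding a qubit, and we do not know whether it holds without this assumption.
\end{rem}

\end{document}
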